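\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Heff}{H_\eps^{\mathrm{eff}}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{\textbf{The exact rate of convergence to the effective Hamiltonian
for thin layers with rough non-Hermitian Robin boundary conditions}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We determine the exact order of the norm resolvent distance between the
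Laplacian in a layer of width $\eps$ with imaginary Robin boundary conditions
and its effective Schr\"odinger operator. No regularity of the coupling
function is assumed, and it may be unbounded. The distance is comparable to
$\eps+\omega(\eps)^2$, where $\omega$ is an integral modulus of continuity of
the coupling function. Thus the rate $\eps$, known for Lipschitz couplings,
survives with half a derivative and in the presence of jumps, while for some
smooth bounded couplings even the spectra do not converge. We also find the
next term of the resolvent and the best constant in the leading order.
Two-sided estimates are proved as well for curved layers with arbitrary bounded
complex couplings.
\end{abstract}

\section{Introduction}

A differential operator in a thin neighbourhood of a hypersurface can often be
replaced by an effective operator on the hypersurface itself. The usual
justification expands solutions in the transverse variable and then
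differentiates the terms of the expansion along the hypersurface. It therefore
requires derivatives of the coefficients, even when neither operator contains
them. One would like to know whether such hypotheses are really needed, and how
the error depends on them. We answer both questions for a non-Hermitian model.

Let $d\ge2$ and let $H_\eps$ act as $-\Delta$ in the layer
$\Omega_\eps:=\RR^{d-1}\times(-\eps/2,\eps/2)$, whose points are written as
$(x',t)$, with the boundary conditions
\begin{equation}\label{bc}
 \partial_t u+\iu\,\alpha(x')\,u=0
 \qquad\mbox{at}\qquad t=\pm\eps/2 \,.
\end{equation}
For real $\alpha$ this is the $\mathcal{PT}$-symmetric waveguide introduced in
\cite{BK08}. Borisov and Krej\v{c}i\v{r}\'ik \cite{BK12} proved that, for real
$\alpha\in W_\infty^1(\RR^{d-1})$, the resolvent of $H_\eps$ converges in norm,
at the rate $O(\eps)$, to that of
\begin{equation}\label{H0}
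 H_0:=-\Delta+\alpha^2 \qquad\mbox{on}\qquad L_2(\RR^{d-1}) \,.
\end{equation}
They obtained the same rate in the $W_2^1$-norm after adding a corrector, and
they asked for the next term of the expansion.

This theorem has been extended in two directions. Borisov \cite{B14} treated
general second-order operators in the layer, again with
$\alpha\in W_\infty^1$. He observed that the order $\eps$ is optimal, and for
smooth data he constructed complete expansions of the eigenvalues.
Krej\v{c}i\v{r}\'ik, Raymond, Royer and Siegl \cite[Sec.~1.3]{KRRS} obtained the
rate $O(\eps)$ for curved layers with smooth complex $\alpha$. To our knowledge,
no norm resolvent result for this problem covers a coupling which is not
Lipschitz.

We consider every real $\alpha$ for which the form of \eqref{H0} is finite on
$W_2^1(\RR^{d-1})$. For $\alpha\ne0$ we show that the distance between the
resolvents is bounded above \emph{and below} by multiples of
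$$
 \eps+\omega(\eps)^2 \,,
$$
where $\omega$ is a modulus of continuity of $\alpha$ (Theorem~\ref{th.flat}).
Because of the square, the rate $O(\eps)$ requires only half a derivative. The
same theorem gives the next term of the resolvent, together with the exact order
of the remainder.

The lower bound disproves the natural guess that boundedness of $\alpha$ is
enough for the convergence. For $\alpha(x')=\sin(x_1^2)$ the point $0$ belongs to
the spectrum of every $H_\eps$, although $H_0$ is strictly positive. There is
nevertheless a non-local effective Hamiltonian which is accurate to order $\eps$
for \emph{every} bounded complex $\alpha$, also in curved layers. It leads to the
exact rate in the setting of \cite{KRRS} (Theorem~\ref{th.curved}). We do not
consider the variable coefficients of \cite{B14}, nor couplings growing at
infinity.

Several ideas come from earlier work. The treatment of the higher transverse
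modes is that of \cite{BK12}, and the passage from forms to resolvents in the
curved case is in the spirit of \cite{KRRS}. Krej\v{c}i\v{r}\'ik and
\v{S}ediv\'akov\'a \cite{KS} used mollified coefficients and the modulus
\eqref{omega*} below to get a sufficient condition for norm resolvent convergence
in Dirichlet tubes with rough curvature. Sobolev multipliers appear in
convergence criteria for homogenization problems in \cite{B22}. Our main tool is
the identity of Lemma~\ref{lm.identity}, which writes the error as a sum of
squares. It resembles the Prager--Synge identity \cite{PS} for self-adjoint
problems.

The results are stated in Section~\ref{Sec.main}. The flat layer is dealt with in
Sections~\ref{Sec.flat} and~\ref{Sec.cor}, and the curved one in
Section~\ref{Sec.curved}.

\section{The main results}\label{Sec.main}

Throughout, $0<\eps\le1$ and $\delta:=\eps/\sqrt{12}$. We equip $\Omega_\eps$
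with the measure $\eps^{-1}dx'dt$. This normalization does not affect operator
norms, and it makes $L_2(\RR^{d-1})$ a subspace of $L_2(\Omega_\eps)$. On both
spaces we write $(\cdot,\cdot)$ for the inner product, linear in the first
argument, $\|\cdot\|$ for the norm and $\|\cdot\|_1$ for the $W_2^1$-norm. For
operators, these symbols denote the norms from $L_2$ to $L_2$ and from $L_2$ to
$W_2^1$. The gradient in $x'$ is $\nabla'$. The notation $X\asymp Y$ means that
$cY\le X\le CY$ with positive constants independent of $\eps$.

Let $P$ be the average over $t$ and $P^\bot:=I-P$. We shall often use
\begin{equation}\label{poincare}
 \|P^\bot u\|\le\frac{\eps}{\pi}\,\|\partial_t u\| \,,
 \qquad
 \|t\psi\|=\delta\,\|\psi\| \quad\mbox{for } \psi=\psi(x') \,.
\end{equation}

Our only hypothesis in the flat case is that $\alpha$ is real, measurable and
\begin{equation}\label{mult}
 \|\alpha v\|\le M\,\|v\|_1 \qquad\mbox{for all } v\in W_2^1(\RR^{d-1})
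\end{equation}
with some $M$. By the closed graph theorem, this just says that the form of
\eqref{H0} is finite on $W_2^1(\RR^{d-1})$. Bounded functions satisfy
\eqref{mult}, and so does $|x'|^{-1}$ if $d\ge4$. For $d=2$ the condition is
equivalent to $\sup_z\int_z^{z+1}\alpha^2<\infty$.

We define $H_0$ and $H_\eps$ by the forms
\begin{align*}
 h_0(w,v)&:=(\nabla'w,\nabla'v)+(\alpha w,\alpha v) \,,
 && w,v\in W_2^1(\RR^{d-1}) \,,\\
 h_\eps(u,v)&:=(\nabla u,\nabla v)+\iu(\partial_t u,\alpha v)
   +\iu(\alpha u,\partial_t v) \,,
 && u,v\in W_2^1(\Omega_\eps) \,.
\end{align*}
Integration in $t$ turns the last two terms into the boundary integrals
corresponding to \eqref{bc}, so for bounded $\alpha$ this is the operator of
\cite{BK12}. The form $B(u,v):=h_\eps(u,v)+(u,v)$ satisfies
\begin{equation}\label{B}
 \RE B(u,u)=\|u\|_1^2 \,,\qquad |B(u,v)|\le(1+M)\,\|u\|_1\|v\|_1 \,.
\end{equation}
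Hence $H_\eps$ is m-sectorial and $H_0$ is self-adjoint and non-negative. We put
$$
 R_\eps:=(H_\eps+1)^{-1},\qquad R_0:=(H_0+1)^{-1},\qquad
 Q:=-\iu\,\alpha(x')\,t \,.
$$
Finally, we introduce the modulus of continuity
\begin{equation}\label{omega}
 \omega(\eps):=\sup_{|y|\le\eps}
 \big\|\big(\alpha(\cdot+y)-\alpha\big)R_0\big\| \,.
\end{equation}

\begin{theorem}\label{th.flat}
Let $\alpha$ be real and satisfy \eqref{mult}. Set
$\Gamma_\eps:=QR_0P-(QR_0P)^*$. Then $\|\Gamma_\eps\|=\delta\,\|\alpha R_0\|$ and
\begin{align}
 \|R_\eps-R_0P\| &\asymp \eps\,\|\alpha R_0\|+\eps^2+\omega(\eps)^2 \,,
 \label{main1}\\
 \|R_\eps-R_0P-\Gamma_\eps\| &\asymp \eps^2+\omega(\eps)^2 \,,
 \label{main2}
\end{align}
with constants depending only on $d$ and $M$. If $\alpha R_0$ maps $L_2$ into
$W_2^1$, then
\begin{equation}\label{main3}
 \|R_\eps-(1+Q)R_0P\|_1\le
 \eps\,\sqrt{\frac1{\pi^2}+\frac{(1+M)^2\,\|\alpha R_0\|_1^2}{12}} \,.
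\end{equation}
If $\alpha\in W_\infty^1(\RR^{d-1})$, then
\begin{equation}\label{main4}
 \|R_\eps-R_0P\|\le\frac{\eps}{4\sqrt3}
 +\left(\frac1{\pi^2}+\frac{(1+\|\nabla'\alpha\|_\infty)^2}{12}\right)\eps^2 \,.
\end{equation}
\end{theorem}

In particular, the norm resolvent convergence holds if and only if
$\omega(\eps)\to0$, and it has the rate $O(\eps)$ if and only if
$\omega(\eps)=O(\eps^{1/2})$. If $\omega(\eps)=o(\eps^{1/2})$, then
$\eps^{-1}\|R_\eps-R_0P\|$ tends to $\|\alpha R_0\|/\sqrt{12}$. For $\alpha=1$
this limit is $1/(4\sqrt3)$, so the first coefficient in \eqref{main4} is the
best possible. The corresponding coefficient in \cite[Thm.~2.1]{BK12} is
$\big(\pi^{-2}+(\|\nabla'\alpha\|_\infty+2\|\alpha\|_\infty)^2/3\big)^{1/2}$.
The hypothesis for \eqref{main3} is necessary too: without it, $(1+Q)R_0P$ does
not map into $W_2^1$.

The modulus $\omega$ can be compared with the more explicit quantity
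\begin{equation}\label{omega*}
 \omega_*(\eps):=\sup_{|y|\le\eps}\ \sup_{z\in\RR^{d-1}}
 \|\alpha(\cdot+y)-\alpha\|_{L_2(z+(0,1)^{d-1})} \,.
\end{equation}

\begin{corollary}\label{cor.flat}
Let $\alpha\ne0$ be real. Assume that $\alpha$ is bounded, or that $d=2$ and
\eqref{mult} holds. Then $\|R_\eps-R_0P\|\to0$ if and only if
$\omega_*(\eps)\to0$. If $d\le4$, then
$$
 \|R_\eps-R_0P\|\asymp\eps+\omega_*(\eps)^2 \,.
$$
\end{corollary}

The criterion is met by all bounded periodic functions and by all bounded
compactly supported perturbations of a constant. The following examples show that
the convergence can be slow or can fail.

\begin{proposition}\label{prop.ex}
Let $d\ge2$.
\begin{enumerate}
\item[(i)] If $\alpha(x')=\sum_{j\ge1}2^{-js}\cos(2^jx_1)$ with $0<s<1$, then
$\|R_\eps-R_0P\|\asymp\eps^{\min\{1,2s\}}$.
\item[(ii)] If $\alpha(x')=\sin(x_1^2)$, then $0\in\sigma(H_\eps)$ for every
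$\eps$, whereas $\inf\sigma(H_0)>0$.
\end{enumerate}
\end{proposition}

We turn to curved layers. Let $\Sigma\subset\RR^d$ be a smooth, connected,
complete hypersurface with unit normal field $n$ and bounded Weingarten map
$L:=-dn$. Assume that $(x',t)\mapsto x'+t\,n(x')$ is injective on
$\Sigma\times(-\eps/2,\eps/2)$ for small $\eps$, and use it to identify the layer
with this product. We keep the notation above, with norms taken in the product
metric and the measure $\eps^{-1}dx'dt$. Up to the normalization, they differ from
the Euclidean norms by factors $1+O(\eps)$.

Let $\alpha\in L_\infty(\Sigma)$ be complex-valued and put $J:=\det(I-tL)$. The
Laplacian in the layer with the conditions \eqref{bc} is the operator $H_\eps$
defined by $h_\eps(u,v)=(JH_\eps u,v)$, where now
\begin{multline}\label{curvedform}
 h_\eps(u,v):=\big(J(I-tL)^{-2}\nabla'u,\nabla'v\big)
 +(J\partial_tu,\partial_tv)\\
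 +\frac{\iu}{\eps}\int_\Sigma\alpha\,
 \big[Ju\bar v\big]_{t=-\eps/2}^{t=\eps/2}\,dx' \,.
\end{multline}
With $\Lambda:=(-\Delta_\Sigma)^{1/2}$ we define
$$
 m_\eps:=\frac{\tanh(\eps\Lambda/2)}{\eps\Lambda/2} \,,\qquad
 Q_\eps w:=-\iu\,\frac{\sinh(t\Lambda)}{\Lambda\cosh(\eps\Lambda/2)}\,(\alpha w) \,,
 \qquad V:=-\iu\,\alpha\tr L \,,
$$
and, on the domain of $\Delta_\Sigma$,
$$
 H_0:=-\Delta_\Sigma+\alpha^2+V \,,\qquad
 \Heff:=-\Delta_\Sigma+\alpha\,m_\eps\,\alpha+V \,.
$$
Here $H_0$ is the limit operator of \cite{KRRS}, where the coupling is
$\iu\alpha$ in our notation. Put $A:=1-\Delta_\Sigma$,
$W_\eps:=\alpha(1-m_\eps)\alpha$ and
$\lambda:=1+2\|\alpha\|_\infty^2+\|V\|_\infty$.

\begin{theorem}\label{th.curved}
Let $\alpha\in L_\infty(\Sigma)$, $\alpha\ne0$. For all sufficiently small
$\eps$, the point $-\lambda$ is in the resolvent set of $H_\eps$ and
\begin{align}
 \big\|(H_\eps+\lambda)^{-1}-(1+Q_\eps)(\Heff+\lambda)^{-1}P\big\|_1
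 &\le C\,\eps \,,\label{cv1}\\
 \big\|(H_\eps+\lambda)^{-1}-(H_0+\lambda)^{-1}P\big\|
 &\asymp\eps+\|A^{-1}W_\eps A^{-1}\| \,,\label{cv2}\\
 \big\|(H_\eps+\lambda)^{-1}-(1+Q_\eps)(H_0+\lambda)^{-1}P\big\|_1
 &\asymp\eps+\|A^{-1/2}W_\eps A^{-1}\| \,.\label{cv3}
\end{align}
The right-hand sides of \eqref{cv2} and \eqref{cv3} are
\begin{enumerate}
\item[(a)] $O(\eps^{\min\{1,2s\}})$ if $\alpha$ is uniformly H\"older continuous
with exponent $s\in(0,1]$;
\item[(b)] $O(\eps)$ if $\alpha$ belongs to the algebra generated by the bounded
uniformly $\frac12$-H\"older functions and the indicator functions of relatively
compact Lipschitz domains of $\Sigma$;
\item[(c)] $o(1)$ for every bounded $\alpha$ if $\Sigma$ is compact.
\end{enumerate}
\end{theorem}

Since $\|Q_\eps\|\le\delta\|\alpha\|_\infty$ (see Section~\ref{Sec.curved}), the
operator $\Heff$ approximates $H_\eps$ to order $\eps$ in the norm resolvent sense
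even when $H_0$ does not. The exponent in (a) is optimal by
Proposition~\ref{prop.ex}\,(i). Part (ii) of that proposition shows that, on a
non-compact $\Sigma$, the smoothness assumed in \cite{KRRS} has to be understood
uniformly.

The choice of the spectral parameter is immaterial. For
$F(X):=X(1-(z+\lambda)X)^{-1}$ one has $F((H+\lambda)^{-1})=(H-z)^{-1}$ and
$$
 F(X)-F(Y)=(1-(z+\lambda)X)^{-1}(X-Y)(1-(z+\lambda)Y)^{-1} \,.
$$
So, whenever the right-hand side of \eqref{cv2} tends to zero, \eqref{cv2} holds
for small $\eps$ with $-\lambda$ replaced by any $z\notin\sigma(H_0)$. The same
applies to \eqref{main1}.

\section{Proof of Theorem~\ref{th.flat}}\label{Sec.flat}

We write $\langle u,v\rangle:=(\nabla'u,\nabla'v)+(u,v)$ and
$\|u\|_*^2:=\langle u,u\rangle$. Thus
$\|u\|_1^2=\|u\|_*^2+\|\partial_tu\|^2$ and $\|\alpha u\|\le M\|u\|_*$. In this
section, constants depend only on $d$ and $M$. The reflection
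$(\cP u)(x',t):=u(x',-t)$ satisfies
$h_\eps(\cP u,\cP v)=\overline{h_\eps(v,u)}$, so that
\begin{equation}\label{reflection}
 R_\eps^*=\cP R_\eps\cP \,,\qquad \cP P=P\cP=P \,.
\end{equation}

We need four lemmata. The first concerns data of zero transverse mean. Its upper
bounds are those of \cite[Lem.~3.1]{BK12}.

\begin{lemma}\label{lm.perp}
We have $\|R_\eps P^\bot\|_1\le\eps/\pi$ and
$$
 \frac{\eps^2}{12(1+M)^2}\le\|P^\bot R_\eps P^\bot\|\le\frac{\eps^2}{\pi^2} \,.
$$
\end{lemma}

\begin{proof}
Let $f=P^\bot f$ and $u:=R_\eps f$. By \eqref{B},
\begin{equation}\label{perp.energy}
 \|u\|_1^2=\RE(f,P^\bot u)\le\|f\|\,\|P^\bot u\| \,.
\end{equation}
Together with \eqref{poincare}, this gives both upper bounds. Now take
$f=g(x')\sin(\pi t/\eps)$ with $g\ne0$ and $\|\nabla'g\|\le\|g\|$. Then
$\|f\|_1^2\le(2+\pi^2\eps^{-2})\|f\|^2\le12\,\eps^{-2}\|f\|^2$. From
$\|f\|^2=B(u,f)\le(1+M)\|u\|_1\|f\|_1$ we get
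$\|u\|_1^2\ge\eps^2\|f\|^2/(12(1+M)^2)$, and \eqref{perp.energy} yields the lower
bound.
\end{proof}

In the remaining lemmata, $f\in L_2(\RR^{d-1})$ has norm one and
$$
 u:=R_\eps f \,,\qquad w:=R_0f \,,\qquad \phi:=\alpha w \,.
$$
Since $w$, $\phi$ and $f$ do not depend on $t$, the equation for $w$ gives
\begin{equation}\label{w.eq}
 \langle w,v\rangle+(\phi,\alpha v)=(f,v)
 \qquad\mbox{for all } v\in W_2^1(\Omega_\eps) \,.
\end{equation}
The choice $v=w$ shows that $\|w\|_1\le1$ and
$\|\phi\|^2\le\|w\|-\|w\|^2\le1/4$.

\begin{lemma}\label{lm.identity}
The operator $PR_\eps P$ is self-adjoint and
\begin{equation}\label{identity}
 \big((R_\eps-R_0)f,f\big)=\|u-w\|_*^2+\|\partial_tu+\iu\phi\|^2=:E(f)^2 \,.
\end{equation}
\end{lemma}

\begin{proof}
The first claim follows from \eqref{reflection}. Hence $(u,f)$ is real, and it
equals $\|u\|_1^2$ by \eqref{B}. Testing the equations for $u$ and for $w$ with
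$w$, we get
$$
 \langle u,w\rangle+\iu(\partial_tu,\phi)=(f,w)=\|w\|_*^2+\|\phi\|^2 \,.
$$
Therefore
\begin{align*}
 E(f)^2&=\|u\|_1^2+\|w\|_*^2+\|\phi\|^2
 -2\RE\big(\langle u,w\rangle+\iu(\partial_tu,\phi)\big)\\
 &=(u,f)-(w,f) \,.\qedhere
\end{align*}
\end{proof}

The right-hand side of \eqref{identity} is small only if $\phi$ is close to a
function with moderate gradient. To quantify this, for
$\psi\in W_2^1(\RR^{d-1})$ we set
$$
 N(\psi)^2:=\|\phi-\psi\|^2+\delta^2\|\psi\|_1^2 \,,\qquad
 \tilde N(\psi)^2:=M^2\|\phi-\psi\|^2+\delta^2\|\alpha\psi\|^2 \,.
$$
Note that $\tilde N(\psi)\le MN(\psi)$. The quantity
$\cK(\phi):=\inf_\psi N(\psi)$ is Peetre's $K$-functional for the pair
$(L_2,W_2^1)$, see \cite{BL}.

\begin{lemma}\label{lm.K}
For every $\psi\in W_2^1(\RR^{d-1})$,
\begin{equation}\label{upper}
 E(f)^2\le N(\psi)^2+\tilde N(\psi)^2 \,,\qquad
 \|u-w+\iu t\psi\|_1\le N(\psi)+\tilde N(\psi) \,.
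\end{equation}
Moreover, $\frac56\,\cK(\phi)^2\le E(f)^2\le(1+M^2)\,\cK(\phi)^2$.
\end{lemma}

\begin{proof}
Put $U:=w-\iu t\psi$ and $e:=u-U$. Inserting $U$ into $B$ and using \eqref{w.eq},
we find $B(U,v)-(f,v)=r_1(v)+r_2(v)$, where
\begin{align*}
 r_1(v)&:=\langle-\iu t\psi,v\rangle+\big(\iu(\phi-\psi),\partial_tv\big) \,,
 & |r_1(v)|&\le N(\psi)\,\|v\|_1 \,,\\
 r_2(v)&:=(\psi-\phi,\alpha v)+(t\alpha\psi,\partial_tv) \,,
 & |r_2(v)|&\le\tilde N(\psi)\,\|v\|_1 \,.
\end{align*}
By \eqref{B}, $\|e\|_1^2=-\RE\big(r_1(e)+r_2(e)\big)$, which gives the second
bound in \eqref{upper}. Since $u-w=e-\iu t\psi$ and
$\partial_tu+\iu\phi=\partial_te+\iu(\phi-\psi)$, we also have
\begin{align*}
 E(f)^2&=N(\psi)^2+\|e\|_1^2+2\RE r_1(e)\\
 &=N(\psi)^2-\|e\|_1^2-2\RE r_2(e)
 \le N(\psi)^2+\tilde N(\psi)^2 \,.
\end{align*}
This proves \eqref{upper}, and hence $E(f)^2\le(1+M^2)\cK(\phi)^2$.

For the lower bound we choose
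$$
 \psi:=\iu\,\delta^{-2}P(tu)=\iu\,\delta^{-2}P\big(t(u-w)\big) \,.
$$
The Schwarz inequality in $t$ gives $\delta\|\psi\|_1\le\|u-w\|_*$. The function
$\rho(t):=\eps^2/8-t^2/2$ vanishes at $\pm\eps/2$ and satisfies $\rho'=-t$,
$P\rho=\delta^2$ and $P(\rho^2)=\frac65\delta^4$. Integrating by parts in $t$, we
obtain
$$
 \psi-\phi=\iu\,\delta^{-2}P\big(\rho\,(\partial_tu+\iu\phi)\big) \,,
 \qquad\mbox{so}\qquad
 \|\psi-\phi\|^2\le\tfrac65\,\|\partial_tu+\iu\phi\|^2 \,.
$$
Thus $N(\psi)^2\le\frac65E(f)^2$.
\end{proof}

It remains to pass from the smoothness of $\alpha w$ to that of $\alpha$. Some
care is needed, because $w$ need not belong to $W_2^2$.

\begin{lemma}\label{lm.modulus}
Let $E:=\sup_{\|f\|=1}E(f)$. Then $\eps+E\asymp\eps+\omega(\eps)$.
\end{lemma}

\begin{proof}
Write $g_y:=g(\cdot+y)$ and $D_yg:=g_y-g$, always with $|y|\le\eps$. We first
recall the standard comparison
\begin{equation}\label{K.mod}
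 \|D_y\phi\|\le4\,\cK(\phi) \,,\qquad
 \cK(\phi)\le C\Big(\eps+\sup_{|y|\le\eps}\|D_y\phi\|\Big) \,.
\end{equation}
The first bound follows from
$\|D_y\phi\|\le2\|\phi-\psi\|+\eps\|\psi\|_1\le4N(\psi)$. For the second, let
$\psi$ be the convolution of $\phi$ with a standard mollifier supported in the
ball of radius $\eps$. The mollifier has integral one and its gradient has
integral zero. Hence $\|\phi-\psi\|$ and $\eps\|\nabla'\psi\|$ are at most
$C\sup_y\|D_y\phi\|$, while $\|\psi\|\le\|\phi\|\le1/2$.

Next, $D_y\phi=(D_y\alpha)w+\alpha_yD_yw$, and $\alpha_y$ satisfies \eqref{mult}
with the same $M$. So
\begin{equation}\label{leibniz}
 \big|\,\|D_y\phi\|-\|(D_y\alpha)w\|\,\big|\le M\,\|D_yw\|_1 \,.
\end{equation}
We estimate $\|D_yw\|_1$ in two ways. For any $\psi\in W_2^1(\RR^{d-1})$,
equation \eqref{w.eq} can be written as
$\langle w,v\rangle=(f-\alpha\psi,v)-(\phi-\psi,\alpha v)$. We take
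$v=D_{-y}D_yw$, for which $\|v\|\le\eps\|D_yw\|_1$ and
$\|v\|_1\le2\|D_yw\|_1$. This gives
$\|D_yw\|_1\le\eps+M(\eps\|\psi\|_1+2\|\phi-\psi\|)$, and therefore
\begin{equation}\label{Dw1}
 \|D_yw\|_1\le\eps+4M\,\cK(\phi) \,.
\end{equation}
On the other hand, subtracting \eqref{w.eq} from its translate, we get
$$
 \langle D_yw,v\rangle+(\alpha_yD_yw,\alpha_yv)
 =(f,D_{-y}v)-\big((D_y\alpha)w,(\alpha_y+\alpha)v\big) \,.
$$
The choice $v=D_yw$ yields
\begin{equation}\label{Dw2}
 \|D_yw\|_1\le\eps+2M\,\|(D_y\alpha)w\| \,.
\end{equation}

By \eqref{K.mod}, \eqref{leibniz} and \eqref{Dw1},
$\|(D_y\alpha)w\|\le C(\eps+\cK(\phi))$. By \eqref{K.mod}, \eqref{leibniz} and
\eqref{Dw2}, $\cK(\phi)\le C(\eps+\omega(\eps))$. We take the supremum over $f$
and $y$ and apply Lemma~\ref{lm.K}.
\end{proof}

We can now prove the theorem. The operator $T:=QR_0P$ satisfies $T=P^\bot TP$,
and $\|T\|=\delta\|\alpha R_0\|$ by \eqref{poincare}. Hence
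$\Gamma_\eps=T-T^*$ is off-diagonal with respect to $P$ and $P^\bot$, and it has
the same norm as $T$. Put $X:=R_\eps-R_0P-\Gamma_\eps$. Lemmata~\ref{lm.perp}
and~\ref{lm.identity} give its diagonal blocks:
\begin{equation}\label{diag}
 \|PXP\|=E^2 \,,\qquad
 c\,\eps^2\le\|P^\bot XP^\bot\|\le\eps^2/\pi^2 \,.
\end{equation}
For $f=Pf$ of norm one we have $P^\bot Xf=P^\bot(u+\iu t\phi)$, so
$$
 \|P^\bot Xf\|\le\frac\eps\pi\,\|\partial_tu+\iu\phi\|\le\frac\eps\pi\,E \,.
$$
Since $\cP T\cP=-T$, \eqref{reflection} implies $X^*=\cP X\cP$. Thus
$\|PXP^\bot\|=\|P^\bot XP\|$. The norm of $X$ is at most that of the $2\times2$
matrix formed by the bounds for its blocks. This matrix has rank one, and we get
\begin{equation}\label{X}
 \|X\|\le E^2+\eps^2/\pi^2 \,.
\end{equation}
Now \eqref{diag}, \eqref{X} and Lemma~\ref{lm.modulus} prove \eqref{main2}.

The operator $R_\eps-R_0P$ has the same diagonal blocks as $X$. Its norm is
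therefore at least $c(\eps^2+\omega(\eps)^2)$, and it is also at least
$\|\Gamma_\eps\|-\|X\|$. These two bounds and \eqref{main2} give the lower
estimate in \eqref{main1}. The upper one is the triangle inequality.

Suppose that $\alpha R_0$ maps into $W_2^1$. Then $\|\alpha R_0\|_1<\infty$ by the
closed graph theorem, and we may take $\psi=\phi$ in \eqref{upper}. This gives
$\|u-(1+Q)w\|_1\le(1+M)\,\delta\,\|\alpha R_0\|_1$. Combining it with
Lemma~\ref{lm.perp} and the Schwarz inequality, we obtain \eqref{main3}.

Finally, let $\alpha\in W_\infty^1$ and $Z^2:=\|\phi\|_1^2+\|\alpha\phi\|^2$. We
test \eqref{w.eq} with $v=\alpha^2w$ and use the identity
$\RE(\nabla'w,\nabla'(\alpha^2w))=\|\nabla'\phi\|^2-\|w\nabla'\alpha\|^2$. It
follows that
$$
 Z^2=\|w\nabla'\alpha\|^2+\RE(f,\alpha\phi)\le\|\nabla'\alpha\|_\infty^2+Z \,,
$$
whence $Z\le1+\|\nabla'\alpha\|_\infty$. The bound \eqref{upper} with $\psi=\phi$
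reads $E(f)\le\delta Z$. Since $\|\alpha R_0\|\le1/2$, \eqref{main4} follows from
\eqref{X}. \qed

\section{Proofs of Corollary~\ref{cor.flat} and
Proposition~\ref{prop.ex}}\label{Sec.cor}

From now on, constants may depend on $\alpha$.

\begin{proof}[Proof of Corollary~\ref{cor.flat}]
We have $\alpha R_0\ne0$, because $R_0$ has dense range. By \eqref{main1}, it is
enough to show that
\begin{equation}\label{compare}
 c\,\omega_*(\eps)\le\omega(\eps)\le C\,\omega_*(\eps)^{2/p} \,,
\end{equation}
where $p:=2$ if $d\le4$ and $p:=d-1$ otherwise. Let $\square:=z+(0,1)^{d-1}$. Let
$\zeta$ be the translate by $z$ of a fixed smooth compactly supported function
equal to one on $(0,1)^{d-1}$.

Let $\alpha$ be bounded. Then $\|(H_0+1)\zeta\|\le C$, so
$\|D_y\alpha\|_{L_2(\square)}\le\|(D_y\alpha)\zeta\|\le C\omega(\eps)$ for
$|y|\le\eps$. Conversely, the H\"older and Sobolev inequalities give
$$
 \|(D_y\alpha)w\|_{L_2(\square)}
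 \le C\,\|D_y\alpha\|_{L_p(\square)}\|w\|_{W_2^2(\square)}
 \le C\,\omega_*(\eps)^{2/p}\,\|w\|_{W_2^2(\square)} \,.
$$
We sum the squares over a lattice of cubes and use that $R_0$ is bounded from
$L_2$ to $W_2^2$. This proves \eqref{compare}.

Let $d=2$ and assume only \eqref{mult}. The upper bound follows in the same way
from the embedding $W_2^1(\square)\subset L_\infty(\square)$ and $\|R_0\|_1\le1$.
For the lower bound, let $g$ solve $g''=\alpha^2g$ with $g(z)=1$ and $g'(z)=0$.
Then $g\ge1$. By Gronwall's inequality, $g$ and $g'$ are bounded on the support of
$\zeta$, uniformly in $z$. So $\zeta g$ lies in the domain of $H_0$, and
$(H_0+1)(\zeta g)=\zeta g-2\zeta'g'-\zeta''g$ has bounded norm. Therefore
$\|D_y\alpha\|_{L_2(\square)}\le\|(D_y\alpha)\zeta g\|\le C\omega(\eps)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.ex}]
(i) We have
$\|D_y\alpha\|_\infty\le\sum_j2^{-js}\min\{2,2^j|y|\}\le C|y|^s$, so
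$\omega(\eps)\le C\eps^s$. Choose $j$ with $\eps/2<\pi2^{-j}\le\eps$ and put
$y:=\pi2^{-j}e_1$. Parseval's identity gives
$\int_0^{2\pi}|D_y\alpha|^2dx_1\ge4\pi\,2^{-2js}$. Thus
$\omega(\eps)\ge c\,\eps^s$ by \eqref{compare}, and \eqref{main1} applies.

(ii) The integral of $\sin^2(x_1^2)$ over a unit interval $I$ is bounded below by
a positive constant independent of $I$. For $a,b\in I$ we have
$|w(a)|^2\le2|w(b)|^2+2\int_I|w'|^2$. Multiplying by $\alpha(b)^2$ and
integrating in $a$ and $b$, we get
$\int_I|w|^2\le C\int_I(|w'|^2+\alpha^2|w|^2)$. Summation over the intervals and
integration in the other variables show that $\inf\sigma(H_0)>0$.

Fix $\eps$ and suppose that $0\notin\sigma(H_\eps)$. For
$\zeta\in C_0^\infty(\RR^{d-1})$ put $\zeta_k:=\zeta(\cdot-ke_1)$ and
$v_k:=(H_\eps^*)^{-1}\zeta_k$. Then $\|v_k\|_1\le C\|\zeta\|$, with $C$
independent of $\zeta$ and $k$, and
$$
 \|\zeta\|^2=h_\eps(\zeta_k,v_k)
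 =(\nabla'\zeta_k,\nabla'v_k)+\iu(\alpha\zeta_k,P\partial_tv_k) \,.
$$
The function $\eps P\partial_tv_k$ is the difference of the two traces of $v_k$.
After translation by $ke_1$, these functions form a precompact set in
$L_2(\operatorname{supp}\zeta)$. At the same time, $\alpha(\cdot+ke_1)\zeta$ tends
weakly to zero as $k\to\infty$. So the last term vanishes in the limit, and
$\|\zeta\|\le C\|\nabla'\zeta\|$ for every $\zeta$. This is impossible by scaling.
\end{proof}

\section{Proof of Theorem~\ref{th.curved}}\label{Sec.curved}

The idea is to compare $B(u,v):=h_\eps(u,v)+\lambda(Ju,v)$ with a form for which
the transverse variable can be eliminated exactly, namely
$$
 \tilde B(u,v):=(\nabla u,\nabla v)+\iu(\alpha\,\partial_tu,Pv)
 +\iu(\alpha Pu,\partial_tv)+\big((V+\lambda)Pu,Pv\big) \,.
$$
Here $\nabla=(\nabla',\partial_t)$ is the gradient in the product metric.

\begin{lemma}\label{lm.forms}
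For small $\eps$ and all $u,v\in W_2^1$,
$$
 |B(u,v)-\tilde B(u,v)|\le C\eps\,\|u\|_1\|v\|_1 \,,\qquad
 \RE\tilde B(u,u)\ge\tfrac14\|u\|_1^2 \,.
$$
\end{lemma}

\begin{proof}
The boundary term in \eqref{curvedform} equals
$$
 \iu(\alpha J\partial_tu,v)+\iu(\alpha Ju,\partial_tv)
 +\iu\big(\alpha(\partial_tJ)u,v\big) \,.
$$
The quantities $J-1$, $(I-tL)^{-2}-I$ and $\partial_tJ+\tr L$ are $O(\eps)$
uniformly on $\Sigma$. By \eqref{poincare}, replacing an undifferentiated $u$ or
$v$ by its average costs at most $C\eps\|u\|_1\|v\|_1$. This proves the first
bound. Next,
$2\|\alpha\|_\infty\|\partial_tu\|\|Pu\|
\le\frac12\|\partial_tu\|^2+2\|\alpha\|_\infty^2\|Pu\|^2$, so the choice of
$\lambda$ gives
$$
 \RE\tilde B(u,u)\ge\|\nabla'u\|^2+\tfrac12\|\partial_tu\|^2+\|Pu\|^2 \,.
$$
The second bound now follows from \eqref{poincare}.
\end{proof}

Put $S_\eps:=\Heff+\lambda$ and $S_0:=H_0+\lambda$.

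\begin{lemma}\label{lm.Q}
For $w\in L_2(\Sigma)$ we have $Q_\eps w\in W_2^1$, $PQ_\eps w=0$,
$\|\nabla Q_\eps w\|\le\|\alpha w\|$ and
\begin{equation}\label{Q.bounds}
 \delta\,\big\|\cosh(\eps\Lambda/2)^{-1}\alpha w\big\|
 \le\|Q_\eps w\|\le\delta\,\|\alpha w\| \,.
\end{equation}
If $w$ is in the domain of $\Delta_\Sigma$, then
$\tilde B((1+Q_\eps)w,v)=(S_\eps w,Pv)$ for all $v\in W_2^1$.
\end{lemma}

\begin{proof}
For $\mu\ge0$ let $q(t):=\sinh(t\mu)/(\mu\cosh(\eps\mu/2))$, with $q(t):=t$ if
$\mu=0$. This function is odd, $q''=\mu^2q$ and $q'(\pm\eps/2)=1$. Hence, for
$g\in W_2^1(-\eps/2,\eps/2)$,
$$
 P\big(q'\bar g'+\mu^2q\bar g\big)=P\bar g' \,,\qquad
 P\big(q'^2+\mu^2q^2\big)=Pq'=\frac{\tanh(\eps\mu/2)}{\eps\mu/2}\le1 \,.
$$
Also $|t|/\cosh(\eps\mu/2)\le|q(t)|\le|t|$. The spectral theorem for $\Lambda$
gives the first claims, together with
$$
 (\nabla Q_\eps w,\nabla v)=-\iu(\alpha w,\partial_tv) \,,\qquad
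 P\partial_tQ_\eps w=-\iu\,m_\eps\alpha w \,.
$$
When these are inserted into $\tilde B((1+Q_\eps)w,v)$, the two terms containing
$(\alpha w,\partial_tv)$ cancel. What remains is
$(\nabla'w,\nabla'Pv)+((\alpha m_\eps\alpha+V+\lambda)w,Pv)$.
\end{proof}

We proceed with the proof of the theorem. By Lemma~\ref{lm.forms}, the form $B$ is
bounded and coercive on $W_2^1$, uniformly for small $\eps$. So $H_\eps$ is
m-sectorial and $H_\eps+\lambda$ is invertible. For $\eps\ge0$, the operator
$S_\eps-A$ is bounded uniformly in $\eps$ and has non-negative real part.
Consequently $\|S_\eps^{-1}\|\le1$, and the operators
\begin{equation}\label{iso}
 AS_\eps^{-1} \,,\qquad S_\eps^{-1}A \,,\qquad A^{1/2}S_\eps^{-1}A^{1/2}
\end{equation}
extend to uniformly bounded operators with uniformly bounded inverses.

Given $f\in L_2$, put $u:=(H_\eps+\lambda)^{-1}f$, $w_\eps:=S_\eps^{-1}Pf$ and
$\tilde u:=(1+Q_\eps)w_\eps$. Lemma~\ref{lm.Q} shows that
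$\tilde B(\tilde u,v)=(f,Pv)$, whence $\|\tilde u\|_1\le4\|f\|$. Therefore
$$
 B(u-\tilde u,v)=\big((J-1)f,v\big)+(f,P^\bot v)+(\tilde B-B)(\tilde u,v)
$$
is bounded by $C\eps\|f\|\|v\|_1$. The choice $v=u-\tilde u$ proves \eqref{cv1}.

Let $e_0$ and $e_1$ denote the left-hand sides of \eqref{cv2} and \eqref{cv3}, and
put $\nu_k:=\|A^{k/2-1}W_\eps A^{-1}\|$ for $k=0,1$. The identity
$S_\eps^{-1}-S_0^{-1}=S_\eps^{-1}W_\eps S_0^{-1}$ and \eqref{iso} give
$$
 \|S_\eps^{-1}-S_0^{-1}\|\asymp\nu_0 \,,\qquad
 \|S_\eps^{-1}-S_0^{-1}\|_1\asymp\nu_1 \,.
$$
By Lemma~\ref{lm.Q}, $\|Q_\eps\|\le\delta\|\alpha\|_\infty$ and
$\|w\|_1\le\|(1+Q_\eps)w\|_1\le C\|w\|_1$. Hence \eqref{cv1} implies
$$
 c\,\nu_k-C\eps\le e_k\le C(\nu_k+\eps) \,,\qquad k=0,1 \,.
$$
To obtain \eqref{cv2} and \eqref{cv3}, it remains to check that $e_k\ge c\,\eps$.

For $k=0$, fix $f=Pf$ such that $w_0:=S_0^{-1}f$ satisfies $\alpha w_0\ne0$. Since
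$W_\eps\to0$ strongly, $w_\eps\to w_0$ in $L_2$. We have
$P^\bot(u-w_0)=Q_\eps w_\eps+P^\bot(u-\tilde u)$, and the last term is $O(\eps^2)$
by \eqref{poincare} and \eqref{cv1}. Now \eqref{Q.bounds} gives
$\|u-w_0\|\ge\delta(\|\alpha w_0\|-o(1))$.

For $k=1$, take $f=g(x')\sin(\pi t/\eps)$ with a fixed non-zero
$g\in W_2^1(\Sigma)$. Then $Pf=0$ and
$(Jf,f)=B(u,f)\le C\eps^{-1}\|u\|_1\|f\|$. Thus $\|u\|_1\ge c\,\eps\|f\|$.

It remains to prove (a)--(c). Note that $\nu_0\le\nu_1$. If $\Sigma$ is compact,
then so is $A^{-1}$, and $\nu_1\le\|W_\eps A^{-1}\|\to0$ by the strong convergence
of $W_\eps$. This is (c).

For (a) and (b), suppose that there are uniformly bounded Lipschitz functions
$\alpha_\eps$ such that
\begin{equation}\label{approx}
 \|(\alpha-\alpha_\eps)w\|+\eps\,\|w\nabla'\alpha_\eps\|\le C\eps^s\|w\|_1
 \qquad\mbox{for all } w\in W_2^1(\Sigma) \,,
\end{equation}
where $0<s\le1$. The inequality $\tanh x\ge x-x^3/3$ for $x\ge0$ shows that
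$0\le1-m_\eps\le\min\{1,\delta^2\Lambda^2\}$. Hence
$$
 \|(1-m_\eps)^{1/2}\alpha w\|
 \le\|(\alpha-\alpha_\eps)w\|+\delta\,\|\nabla'(\alpha_\eps w)\|
 \le C\eps^s\|w\|_1 \,.
$$
The same holds for $\bar\alpha$, and therefore
$\nu_1\le\|A^{-1/2}W_\eps A^{-1/2}\|\le C\eps^{2s}$.

The class of bounded functions satisfying \eqref{approx} is closed under linear
combinations and products. If $\alpha$ is real and $s$-H\"older with constant
$\ell$, we take
$$
 \alpha_\eps(x'):=\inf_{z\in\Sigma}
 \big(\alpha(z)+\ell\,\eps^{s-1}\dist(x',z)\big) \,.
$$
Then $0\le\alpha-\alpha_\eps\le\ell\eps^s$ and
$|\nabla'\alpha_\eps|\le\ell\eps^{s-1}$, which proves (a). If $\alpha$ is the
indicator function of a relatively compact Lipschitz domain $G$, we take
$\alpha_\eps:=\max\{0,1-\dist(\cdot,G)/\eps\}$. Then \eqref{approx} with $s=1/2$
follows from the usual trace-type inequality
$\int_{\dist(\cdot,\partial G)\le\eps}|w|^2\le C\eps\|w\|_1^2$. This proves (b) and
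completes the proof of Theorem~\ref{th.curved}. \qed

\end{document}
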